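\documentclass[12pt, a4paper]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lf}{\mathrm{L}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[The resultant of four linear forms]{On the Mahler measure of the resultant of four linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Mahler measure of the generic $4\times4$ determinant, a resultant whose Newton polytope has dimension nine. It equals $\frac{16}{3\pi^2}\zeta(3)-\frac{128}{3}\Lf'(f,-1)$, where $f=\eta(z)^8\eta(2z)^8$ is the newform of weight eight and level two. The proof uses the addition law of Jacobi's elliptic functions to reduce the Mahler measure to a single integral, which is then evaluated with modular forms.
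\end{abstract}
\maketitle

\noindent\textsc{Keywords.} Resultants, determinants, Mahler measure, Ronkin function, elliptic functions, modular $\Lf$-values.

\section{Introduction}

Let $\mathcal A\subset\Zset^{n-1}$ be the set of vertices of the standard simplex. In homogeneous coordinates, a generic system of $n$ equations supported on $\mathcal A$ reads
\[F_i(t_1,\dots,t_n):=\sum_{j=1}^n x_{ij}t_j=0,\qquad i=1,\dots,n,\]
and its sparse resultant is the generic determinant $\Det_n:=\det(x_{ij})$. The Newton polytope of $\Det_n$ has dimension $(n-1)^2$.

The Mahler measure of a nonzero Laurent polynomial $g$ in $d$ variables is the mean of $\log|g|$ on the unit torus,
\[m(g):=\frac1{(2\pi\ii)^d}\int_{\TT^d}\log|g(x_1,\dots,x_d)|\frac{\dd x_1}{x_1}\cdots\frac{\dd x_d}{x_d}.\]
Thus $m(\Det_n)$ is the expected value of $\log|\det|$ for a matrix of independent uniform phases. It vanishes for $n\le2$. The following evaluations of Mahler measures of resultants are our starting point.

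\begin{theorem}\label{known}\leavevmode
\begin{itemize}
\item \textup{(Smyth \cite{Smy}, \cite[Appendix 1]{Boy})}
\[m(1+x_1+x_2)=\Lf'(\chi_{-3},-1),\qquad m(1+x_1+x_2+x_3)=\frac{7\zeta(3)}{2\pi^2}.\]
\item \textup{(D'Andrea and Lal\'{\i}n \cite[Section 4]{DL})}
\[m(\Det_3)=\frac{9\zeta(3)}{2\pi^2}.\]
\end{itemize}
\end{theorem}

D'Andrea and Lal\'{\i}n obtained closed formulas in dimensions two, three and four, the last of them being the one for $\Det_3$. They also showed that resultants are tempered. On the basis of Deninger's work \cite{Den}, they suggested that Mahler measures of further resultants should give polylogarithms and special values of $\Lf$-functions.

In this paper we evaluate the next determinant, which has dimension nine. Let $\eta$ be Dedekind's function, let $q=\e^{2\pi\ii z}$, and let
\[f(z):=\eta(z)^8\eta(2z)^8=q-8q^2+12q^3+64q^4-210q^5+\cdots\]
be the newform of weight $8$ on $\Gamma_0(2)$. It does not have complex multiplication.

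\begin{thm}\label{main}
\[m(\Det_4)=\frac{16\,\zeta(3)}{3\pi^2}-\frac{128}{3}\,\Lf'(f,-1)
=\frac{16\,\zeta(3)}{3\pi^2}+\frac{53760}{\pi^{10}}\,\Lf(f,9).\]
\end{thm}

The value is approximately $1.2151$. After one row and one column are normalized, it is also the measure of the nine-variable polynomial $\det(x_{ij}-1)_{1\le i,j\le3}$. Together with Theorem \ref{known}, the formula gives
\[32\,m(\Det_3)-27\,m(\Det_4)=1152\,\Lf'(f,-1).\]

Cusp forms of small weight are familiar in this subject. There are proved identities in weight two (for instance \cite{RZ}), in weight three \cite{BN} and in weight four \cite{PRS}. The closest relatives of Theorem \ref{main} are the formulas conjectured by Rodriguez Villegas \cite[Section 8]{BLRD} for $m(1+x_1+\dots+x_4)$ and $m(1+x_1+\dots+x_5)$. These are measures of resultants of dimensions four and five, and they involve forms of weights three and four. Proofs by Brunault and Wang are reported in \cite{Zho}. We know of no earlier formula, proved or conjectured, for $m(\Det_4)$, and of no earlier explicit polynomial whose measure was expressed through a cusp form of weight as high as eight.

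A principle of Maillot (see \cite[Section 8]{BLRD}) indicates why the answer changes in nature at $n=4$. It says that the measure of a non-reciprocal polynomial $g$ is governed by the variety $g(x)=g(1/x)=0$. For $g=\Det_n$, once the kernels of $(x_{ij})$ and $(1/x_{ij})$ are fixed, each row moves on a projective variety of the form $\sum z_j=\sum a_j/z_j=0$. This is a pair of points for $n=3$, a curve of genus one for $n=4$, and a K3 surface for $n=5$. So one should not expect polylogarithms to suffice even for determinants. We do not prove that they fail to suffice, which is a question of transcendence, and we have no closed formula for $n\ge5$.

In Section \ref{s2} we express $m(\Det_n)$ through the Ronkin function of a linear form. In Section \ref{s3} we take $n=4$ and describe the gradient of that function with Jacobi's elliptic functions. The main point is that its three components are, up to sign, the values of one function at three arguments with constant sum. In Section \ref{s4} this turns a triple integral into a convolution, and leaves a single integral. In Section \ref{s5} we evaluate that integral by the method of Rogers and Zudilin \cite{RZ}.

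\section{The Mahler measure of determinants of any size}\label{s2}

Let $u\in\Rset^n$, and let $z_1,\dots,z_n$ be independent, with $z_j$ uniform on the circle of radius $\e^{u_j}$. We write $\EE$ for expectation. The Ronkin function of a linear form is the convex symmetric function
\[\rho_n(u):=\EE\log|z_1+\dots+z_n|.\]
Jensen's formula gives $\rho_n(u)=\EE\log\max(|z_n|,|z_1+\dots+z_{n-1}|)$. Hence $\rho_n$ is nondecreasing in each variable, it decreases to $\rho_{n-1}$ as $u_n\to-\infty$, and $0\le\rho_n(u)-\max_ju_j\le\log n$. Adding a constant to all the $u_j$ adds the same constant to $\rho_n$.

On the simplex $\Delta_n:=\{p\in\Rset_{\ge0}^n:\sum p_j=1\}$ we consider the Legendre dual
\[\sigma_n(p):=\inf_{u}\big(\rho_n(u)-p\cdot u\big).\]
It is bounded, concave and upper semicontinuous, and therefore continuous on every segment. Its restriction to each facet is $\sigma_{n-1}$. For interior $p$ the infimum is attained on the hyperplane $H:=\{\sum u_j=0\}$. For almost every $p$ the minimizer $u(p)\in H$ is unique and equals $-\nabla\sigma_n(p)$.

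We will use a result of Passare and Rullg{\aa}rd.

\begin{theorem}\cite{PR}\label{PR}
Let $g$ be a Laurent polynomial in $d$ variables, and let $N_g(u):=m(g(\e^{u_1}x_1,\dots,\e^{u_d}x_d))$. For a Borel set $E\subset\Rset^d$, let $\partial N_g(E)$ be the set of subgradients of $N_g$ at points of $E$. Then $d!\operatorname{Vol}(\partial N_g(E))$ is the mean, over $\omega_1,\dots,\omega_d\in\TT^d$, of the number of solutions $t\in(\Cset^*)^d$ of
\[g(\omega_1t)=\dots=g(\omega_dt)=0,\qquad(\log|t_1|,\dots,\log|t_d|)\in E.\]
\end{theorem}

Let $\langle\,\cdot\,\rangle$ denote the mean value over the simplex. The first formula below is of a known type: see \cite{Gua,GS,DHS} for the relation between heights and duals of Ronkin functions. We include a proof because we need the second one.

\begin{thm}\label{rec}
For $n\ge2$,
\[m(\Det_n)=n\langle\sigma_n\rangle=\frac n{n-1}\Big(m(\Det_{n-1})+\langle u(p)\cdot p\rangle\Big).\]
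\end{thm}

\begin{proof}
Let $M_1,\dots,M_n$ be the cofactors of the last row of a matrix of independent uniform phases. Let $U$ be the orthogonal projection of $(\log|M_j|)_j$ on $H$; it is integrable. Integrating over the last row first, we get
\[m(\Det_n)=\EE\,\rho_n(\log|M_1|,\dots,\log|M_n|)=m(\Det_{n-1})+\EE\,\rho_n(U).\]
Almost surely, $(M_1:\dots:M_n)$ is the only solution of $F_1=\dots=F_{n-1}=0$. Theorem \ref{PR} for $g=1+t_1+\dots+t_{n-1}$ therefore says that $U$ has the law of $u(p)$, with $p$ uniform in $\Delta_n$. Hence
\begin{equation}\label{r1}
m(\Det_n)-m(\Det_{n-1})=\langle\sigma_n\rangle+\langle u(p)\cdot p\rangle.
\end{equation}

Let $p^0$ be the barycenter of $\Delta_n$. The vector field $\sigma_n(p)(p-p^0)$ has divergence $(n-1)\sigma_n(p)-u(p)\cdot p$. We apply the divergence theorem on $p^0+r(\Delta_n-p^0)$ with $r<1$, where $\sigma_n$ is Lipschitz, and let $r\to1$. The mean of the divergence is found to be $(n-1)\langle\sigma_{n-1}\rangle$, so
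\begin{equation}\label{r2}
\langle u(p)\cdot p\rangle=(n-1)\big(\langle\sigma_n\rangle-\langle\sigma_{n-1}\rangle\big).
\end{equation}
By (\ref{r1}) and (\ref{r2}), the difference $m(\Det_n)-n\langle\sigma_n\rangle$ does not depend on $n$. It vanishes for $n=1$. This proves the first formula, and the second follows from (\ref{r2}).
\end{proof}

From now on $n=4$ and $\rho:=\rho_4$. We use coordinates $\mathbf v=(v_1,v_2,v_3)$ on $H$ and $\mathbf P=(P_1,P_2,P_3)$ on $\Delta_4$, defined by
\begin{align*}
2u&=(v_1+v_2+v_3,\ v_1-v_2-v_3,\ -v_1+v_2-v_3,\ -v_1-v_2+v_3),\\
4(p-p^0)&=(P_1+P_2+P_3,\ P_1-P_2-P_3,\ -P_1+P_2-P_3,\ -P_1-P_2+P_3).
\end{align*}
Then $u\cdot p=\frac12\mathbf v\cdot\mathbf P$. The interior of $\Delta_4$ becomes the tetrahedron
\[T:=\{|P_2+P_3|<1+P_1,\ \ |P_2-P_3|<1-P_1\},\]
of volume $8/3$. The symmetric group acts on $\mathbf v$ and on $\mathbf P$ by permutations and by changes of two signs. Regarding the minimizer $\mathbf v$ as a function of $\mathbf P$, we obtain from Theorems \ref{known} and \ref{rec}
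\begin{equation}\label{J}
m(\Det_4)=\frac{6\zeta(3)}{\pi^2}+\frac34J,\qquad J:=\int_Tv_1P_1\dd\mathbf P.
\end{equation}

\section{The Ronkin function of a linear form with four terms}\label{s3}

For independent uniform angles $\phi$ and $\psi$, set
\begin{equation}\label{Phi}
\Phi(v,w):=\EE\sgn\big(2w-\e^v\cos\phi-\e^{-v}\cos\psi\big).
\end{equation}
This function is continuous, even in $v$ and odd in $w$. For fixed $v$, it increases strictly from $-1$ to $1$ as $w$ goes from $-\cosh v$ to $\cosh v$. We also set
\begin{equation}\label{w}
\begin{split}
w_1&:=\cosh v_1\cosh v_2\cosh v_3\,(\tanh v_1+\tanh v_2\tanh v_3)\\
&\phantom{:}=\tfrac12\big(\e^{v_1}\cosh(v_2+v_3)-\e^{-v_1}\cosh(v_2-v_3)\big),
\end{split}
\end{equation}
and define $w_2,w_3$ by permuting the indices. Let $\mathcal D\subset\Rset^3$ be the open set where each of the four radii $r_j=\e^{u_j}$ is less than the sum of the other three.

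\begin{lem}\label{grad}
The function $\rho$ is of class $C^1$, and its gradient map $\Psi:=2\nabla_{\mathbf v}\rho$ is
\[\Psi(\mathbf v)=\big(\Phi(v_1,w_1),\Phi(v_2,w_2),\Phi(v_3,w_3)\big).\]
It sends the complement of $\mathcal D$ to the vertices of $T$. It is a homeomorphism from $\mathcal D$ onto $T$, whose inverse is the function $\mathbf v(\mathbf P)$ in \textup{(\ref{J})}.
\end{lem}

\begin{proof}
By Jensen's formula, $\rho=\EE\log\max(|z_1+z_2|,|z_3+z_4|)$. Adding $\delta$ to $v_1$ multiplies these two moduli by $\e^{\delta/2}$ and $\e^{-\delta/2}$. They are almost surely different, so
\[2\,\partial\rho/\partial v_1=\EE\sgn\big(|z_1+z_2|^2-|z_3+z_4|^2\big).\]
This equals $\Phi(v_1,w_1)$, because $r_1r_2=\e^{v_1}$, $r_3r_4=\e^{-v_1}$ and $r_1^2+r_2^2-r_3^2-r_4^2=4w_1$. The other two derivatives follow by symmetry.

The map $\Psi$ takes values in $\overline T$, since the derivatives $\partial\rho/\partial u_j$ are nonnegative and have sum one. Its fiber over a point of $T$ is the nonempty set of minimizers in the definition of $\sigma_4$. Where $r_j$ is at least the sum of the other radii we have $\rho=u_j$, so $\Psi$ is a vertex there. By invariance of domain, it remains to see that $\Psi$ is injective on $\mathcal D$. For this it suffices to show that $\rho$ is not affine on any segment in $\mathcal D$.

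Let $\xi\in H\setminus\{0\}$, say with $\xi_1\neq\xi_2$. Put $S=\sum z_j$ and $S_\xi=\sum\xi_jz_j$. The function $\frac12\EE\log(|S|^2+\delta^2)$ tends to $\rho$ as $\delta\to0$. Its second derivative in the direction $\xi$ can be computed as a Laplacian along the complex line $u+\Cset\xi$, and equals
\begin{equation}\label{hess}
\EE\,\frac{2\delta^2|S_\xi|^2}{(|S|^2+\delta^2)^2}.
\end{equation}
At a point of $\mathcal D$ the intervals $(|r_1-r_2|,r_1+r_2)$ and $(|r_3-r_4|,r_3+r_4)$ meet. So there is a configuration with $S=0$ in which $z_1,z_2$ are linearly independent over $\Rset$. Reflecting $z_1$ and $z_2$ in the line $\Rset(z_1+z_2)$ preserves $S$ and changes $S_\xi$, so we may assume that $S_\xi\ne0$. Near this configuration $S$ is a submersion, and the set $|S|<\delta$ has measure at least a constant times $\delta^2$. Thus (\ref{hess}) has positive lower limit at each point of $\mathcal D$. By Fatou's lemma, the second differences of $\rho$ along segments in $\mathcal D$ are positive.
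\end{proof}

Elliptic functions have been used to study quadrilaterals with given sides since Darboux \cite{Dar}, and Lundqvist \cite{Lun} expressed the second derivatives of $\rho$ by complete elliptic integrals. We need the Fourier expansion of the first derivatives. To state it, we recall some standard facts (see \cite[Chapters XXI and XXII]{WW}).

For $y>0$ and $q=\e^{-\pi y}$, let
\[\theta_2(y):=\sum_{j\in\Zset}q^{(j+1/2)^2},\quad\theta_3(y):=\sum_{j\in\Zset}q^{j^2},\quad\theta_4(y):=\sum_{j\in\Zset}(-1)^jq^{j^2}.\]
The modulus $k=\theta_2^2/\theta_3^2$ runs over $(0,1)$, and $\frac{\mathrm d}{\mathrm dy}\log k^2=-\pi\theta_4^4$. The complete elliptic integral is $K=K(k)=\frac\pi2\theta_3^2$. If $t=x_1-x_2$, Jacobi's functions satisfy
\begin{equation}\label{add}
\begin{split}
\cn t&=\cn x_1\cn x_2+\dn t\,\sn x_1\sn x_2,\\
\dn t&=\dn x_1\dn x_2+k^2\cn t\,\sn x_1\sn x_2.
\end{split}
\end{equation}
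Let $\am_0$ be the Jacobi amplitude, and let $\am_1x:=\arcsin(k\sn x)$. Their derivatives are $\dn$ and $k\cn$, and for $\eps\in\{0,1\}$ we have
\begin{equation}\label{four}
\am_\eps'(x)=\frac\pi{2K}\sum_{l\equiv\eps}\kappa_l\,\e^{\pi\ii lx/2K},\qquad\kappa_l:=\sech\frac{\pi ly}2.
\end{equation}
Here and below, $l\equiv\eps$ means that $l$ runs over the integers with the parity of $\eps$.

Consider the regions
\[\Omega_0:=\{(v,w):|w|<\sinh v\},\qquad\Omega_1:=\{(v,w):|\sinh v|<w<\cosh v\}.\]
On each of them we introduce coordinates $(y,\alpha)\in(0,\infty)\times(0,1)$. With $t=2K\alpha$, they are given by
\begin{equation}\label{param}
\begin{aligned}
\Omega_0:&\quad\tanh v=\dn t,&\quad\cosh v&=\frac1{k\sn t},&\quad w&=\frac{\cn t}{k\sn t},\\
\Omega_1:&\quad\tanh v=\cn t,&\quad\cosh v&=\frac1{\sn t},&\quad w&=\frac{\dn t}{\sn t}.
\end{aligned}
\end{equation}
These maps are bijective. Indeed, $N:=\cosh^2v-w^2$ equals $k^{-2}$ on $\Omega_0$ and $k^2$ on $\Omega_1$, and $\cn t/\sn t$ decreases from $+\infty$ to $-\infty$ on $(0,2K)$.

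\begin{thm}\label{fourier}
Let $\varphi_\eps(\alpha)$ be the value of $\Phi$ at the point of $\Omega_\eps$ with coordinates $(y,\alpha)$. Then $\varphi_\eps(0^+)=1$, $\varphi_\eps(1-\alpha)=-(-1)^\eps\varphi_\eps(\alpha)$, and
\begin{equation}\label{dphi}
\varphi_\eps'(\alpha)=-2\sum_{l\equiv\eps}\kappa_l^2\,\e^{\pi\ii l\alpha}.
\end{equation}
Moreover, on $\Omega_\eps$,
\begin{equation}\label{jac}
|\mathrm dv\wedge\mathrm d\Phi|=\pi g_\eps(y)\dd y\dd\alpha,\qquad g_0:=\theta_3^4\theta_4^4,\quad g_1:=\theta_2^4\theta_4^4.
\end{equation}
\end{thm}

\begin{proof}
Replacing $\alpha$ by $1-\alpha$ changes the sign of $w$ on $\Omega_0$ and the sign of $v$ on $\Omega_1$. This gives the symmetry.

Put $\phi=a-b$ and $\psi=a+b$ in (\ref{Phi}). Then $(1-\Phi)/2$ is the probability that two independent uniform angles $a,b$ satisfy
\begin{equation}\label{arc}
\cos a\cos b+\tanh v\,\sin a\sin b>w/\cosh v.
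\end{equation}
For fixed $b$, the solutions $a$ form an arc of the circle, which we now determine.

If $\eps=0$, write $b=\am_0x$ with $0\le x<4K$. By the first formula in (\ref{add}), the endpoints of the arc are $\am_0(x\pm t)$, and these are distinct modulo $2\pi$. The arc contains $b$, because $\dn t>\cn t$. So its length is $\am_0(x+t)-\am_0(x-t)$.

If $\eps=1$, the arc is nonempty exactly when $\cos^2b+\cn^2t\,\sin^2b>\dn^2t$, that is, when $|\sin b|<k$. Adding $\pi$ to both $a$ and $b$ preserves (\ref{arc}), so it is enough to consider $b=\am_1x$ with $|x|<K$. For such $x$ we have $\sn(x+t)>\sn(x-t)$. By the second formula in (\ref{add}), the endpoints are $\am_1(x\pm t)$. The arc is shorter than $\pi$, because $w>0$. So its length is $\am_1(x+t)-\am_1(x-t)$.

In both cases we obtain
\[\varphi_\eps(\alpha)=1-\frac1{2\pi^2}\int_0^{4K}\big(\am_\eps(x+t)-\am_\eps(x-t)\big)\am_\eps'(x)\dd x,\]
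where for $\eps=1$ we have used that the integrand has period $2K$. Hence $\varphi_\eps(0^+)=1$ and
\[\varphi_\eps'(\alpha)=-\frac{2K}{\pi^2}\int_0^{4K}\am_\eps'(x+t)\am_\eps'(x)\dd x.\]
Now (\ref{four}) gives (\ref{dphi}).

We turn to (\ref{jac}). Convolving the densities of $\e^v\cos\phi$ and $\e^{-v}\cos\psi$, we find
\[\frac{\partial\Phi}{\partial w}=\frac4{\pi^2}\int_{x_2}^{x_3}\frac{\dd x}{\sqrt{(\e^{2v}-x^2)(\e^{-2v}-(x-2w)^2)}},\]
where $x_1<x_2<x_3<x_4$ are the roots of the quartic. By \cite[254.00]{BF}, the integral is
\[\frac{2K(\tilde k)}{\sqrt{(x_4-x_2)(x_3-x_1)}},\qquad\tilde k^2=\frac{(x_3-x_2)(x_4-x_1)}{(x_4-x_2)(x_3-x_1)}.\]
In both regions $x_1=-\e^v$ and $x_2=2w-\e^{-v}$. On $\Omega_0$ we have $x_4=\e^v$, and the numerator and denominator of $\tilde k^2$ are $4$ and $4N$. On $\Omega_1$ we have $x_3=\e^v$, and they are $4N$ and $4$. So $\tilde k=k$ and $\partial\Phi/\partial w=4k^{1-\eps}K/\pi^2$.

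Next, (\ref{param}) gives $\partial v/\partial\alpha=-2k^{1-\eps}Kw$. Since $N$ depends only on $y$, and $\mathrm dv\wedge\mathrm dN=-2w\dd v\wedge\mathrm dw$, we get $\mathrm dv\wedge\mathrm dw=k^{1-\eps}K\dd\alpha\wedge\mathrm dN$. Finally $|\mathrm dN/\mathrm dy|=\pi N\theta_4^4$. Therefore
\[|\mathrm dv\wedge\mathrm d\Phi|=\pi k^{2-2\eps}N\,\theta_3^4\theta_4^4\dd y\dd\alpha,\]
which is (\ref{jac}).
\end{proof}

The three components of $\Psi$ are linked by the addition law.

\begin{lem}\label{sum}
Let $\alpha_1,\alpha_2,\alpha_3>0$ have sum one. Let $(\hat v_j,\hat w_j)\in\Omega_\eps$ be the point with coordinates $(y,\alpha_j)$. Take the upper sign if $\eps=1$ and the lower sign if $\eps=0$. Then at $\mathbf v=(\hat v_1,\hat v_2,\pm\hat v_3)$ we have $(w_1,w_2,w_3)=(\hat w_1,\hat w_2,\pm\hat w_3)$, and hence
\[\Psi(\mathbf v)=\big(\varphi_\eps(\alpha_1),\varphi_\eps(\alpha_2),\pm\varphi_\eps(\alpha_3)\big).\]
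\end{lem}

\begin{proof}
Let $t_j=2K\alpha_j$. Take $x_1=t_2$ and $x_2=-t_3$ in (\ref{add}), so that $t=2K-t_1$. This yields
\begin{align*}
\cn t_1+\cn t_2\cn t_3&=\dn t_1\sn t_2\sn t_3,\\
\dn t_1-\dn t_2\dn t_3&=k^2\cn t_1\sn t_2\sn t_3,
\end{align*}
and the same identities hold with the indices permuted. It remains to insert (\ref{param}) in the first line of (\ref{w}), using the first identity if $\eps=1$ and the second if $\eps=0$.
\end{proof}

\section{Reduction to an integral in dimension one}\label{s4}

Let
\[W(y):=\sech^2\frac{\pi y}2\,\tanh^4\frac{\pi y}2=\frac{4q(1-q)^4}{(1+q)^6},\]
and write $g_l$ for $g_0$ or $g_1$ according to the parity of $l$. Our goal in this section is the following formula.

\begin{thm}\label{single}
\[m(\Det_4)=\frac{6\zeta(3)}{\pi^2}+\frac{24}\pi I,\qquad I:=\sum_{l=1}^\infty\frac1{l^2}\int_0^\infty g_l(y)W(ly)\dd y.\]
\end{thm}

We will cut $T$ by the planes $P_1=\text{constant}$. Given $(v,w)$ with $|w|<\cosh v$, put $P=\Phi(v,w)$. The section $P_1=P$ of $T$ is an open rectangle $R$ in the $(P_2,P_3)$-plane. It has vertices $\pm(1,P)$ and $\pm(P,1)$, and area $2(1-P^2)$. Let $A(v,w)$ be the area of the part of $R$ where $v_1>v$.

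\begin{lem}\label{area}
At the point of $\Omega_\eps$ with coordinates $(y,\alpha)$,
\[A(v,w)=1-P^2+2(-1)^\eps C_\eps,\qquad C_\eps:=\int_0^{1-\alpha}\varphi_\eps'(\beta)\varphi_\eps(1-\alpha-\beta)\dd\beta.\]
Also, $A(-v,-w)=2(1-P^2)-A(v,w)$.
\end{lem}

\begin{proof}
Consider the curve $\{v_1=v,\ w_1=w\}$. It lies in $\mathcal D$, since $|P|<1$. By Lemma \ref{grad}, $\Psi$ maps it homeomorphically onto the subset of $R$ where $v_1=v$. The second line of (\ref{w}) shows that it has two disjoint branches, exchanged by $(v_2,v_3)\mapsto-(v_2,v_3)$. They are graphs over the whole $(v_2-v_3)$-axis if $w>\sinh v$, and over the whole $(v_2+v_3)$-axis if $w<\sinh v$.

Lemma \ref{sum}, applied to $(\alpha,\beta,1-\alpha-\beta)$ for $0<\beta<1-\alpha$, gives a path on this curve. The path is injective, because $(v_2,w_2)$ determines $\beta$. Along it $v_2\mp v_3=\hat v_2-\hat v_3$ goes from $+\infty$ to $-\infty$, so it covers one branch. Its image in $R$ is the simple arc
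\[\gamma:\ \beta\longmapsto\big(\varphi_\eps(\beta),\pm\varphi_\eps(1-\alpha-\beta)\big).\]
Put $Q:=\varphi_\eps(1-\alpha)=\pm P$. The arc goes from $(1,\pm Q)$ to $(Q,\pm1)$, which are the two ends of a side of $R$. Together with that side it bounds a region, which we call a lens.

In the coordinates $(X,Y)=(P_2,\pm P_3)$, the lens lies below the segment joining $(1,Q)$ and $(Q,1)$. By Green's theorem its area is
\begin{equation}\label{lens}
\tfrac12(1-Q^2)+\int_\gamma Y\dd X=\tfrac12(1-P^2)+C_\eps.
\end{equation}

The disjoint arcs $\gamma$ and $-\gamma$ divide $R$ into two opposite lenses and a middle region, which contains the center. The function $v_1-v$ has constant sign on each piece, and by symmetry it has the same sign on both lenses. It takes both signs on $R$, since the curve $\{v_1=v',\,w_1=w'\}$ is nonempty for all $v',w'$. So the sign on the lenses is opposite to the sign at the center.

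By symmetry, the center is $\Psi(v^*,0,0)$ for some $v^*$, and then $\Phi(v^*,\sinh v^*)=\Phi(v,w)$. The function $x\mapsto\Phi(x,\sinh x)$ is nondecreasing because $\rho$ is convex. Hence $v^*-v$ has the sign of $w-\sinh v$. We conclude that the set $v_1>v$ is the union of the lenses if $\eps=0$, and the middle region if $\eps=1$. With (\ref{lens}), this proves the first formula. The second follows from the symmetry $(v_1,v_2,v_3)\mapsto(-v_1,-v_2,v_3)$, as the arcs have area zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
The function $v_1$ is integrable on $T$. By the symmetry just used,
\[J=2\int_{\{v_1>0\}}v_1P_1\dd\mathbf P=2\iint_{v>0,\ |w|<\cosh v}\Phi A\dd\mu,\qquad\mathrm d\mu:=|\mathrm dv\wedge\mathrm d\Phi|,\]
and the last integral converges absolutely. We split its domain into $\Omega_0$ and the part where $|w|>\sinh v$.

On $\Omega_0$ we use Lemma \ref{area} and (\ref{jac}), and integrate in $\alpha$ first. The term $\Phi(1-\Phi^2)$ changes sign under $\alpha\mapsto1-\alpha$, so it contributes nothing.

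The part where $|w|>\sinh v$ has finite measure $\mu(\Omega_1)=\pi\int_0^\infty g_1\dd y$, and it is symmetric in $w$. So there we may replace $\Phi A$ by $\Phi\,(A-1+\Phi^2)$. By Lemma \ref{area}, this new integrand is invariant under $(v,w)\mapsto(-v,-w)$, and so is $\mu$. Applying that map to the half where $w<0$, we obtain an integral over all of $\Omega_1$.

Adding the two parts gives
\begin{equation}\label{J2}
J=4\pi\sum_{\eps=0}^1\int_0^\infty g_\eps(y)B_\eps(y)\dd y,
\end{equation}
where
\[B_\eps:=(-1)^\eps\iint_{\alpha,\beta>0,\ \alpha+\beta<1}\varphi_\eps(\alpha)\varphi_\eps'(\beta)\varphi_\eps(1-\alpha-\beta)\dd\alpha\dd\beta.\]

Extend $\varphi_\eps$ and $\varphi'_\eps$ from $(0,1)$ to $\Rset\setminus\Zset$, so that a shift by $1$ multiplies them by $(-1)^\eps$. By Theorem \ref{fourier}, the first extension is odd and the second is even. Thus $\varphi_\eps(\alpha)\varphi_\eps'(\beta)\varphi_\eps(-\alpha-\beta)$ is an even function on $(\Rset/\Zset)^2$. The triangle of integration and its negative tile this torus, so
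\[B_\eps=\frac12\int_0^1\!\!\int_0^1\varphi_\eps(\alpha)\varphi_\eps'(\beta)\varphi_\eps(-\alpha-\beta)\dd\alpha\dd\beta.\]
The functions $\e^{\pi\ii l\alpha}$ with $l\equiv\eps$ form an orthonormal basis of $L^2(0,1)$. The coefficients of $\varphi_\eps'$ in this basis are $-2\kappa_l^2$. Integration by parts shows that those of $\varphi_\eps$ are $2(1-\kappa_l^2)/(\pi\ii l)$ for $l\ne0$, and $\varphi_0$ has mean zero. By Parseval's identity,
\[B_\eps=\frac12\sum_{l\equiv\eps,\ l\ne0}\frac{8\kappa_l^2(1-\kappa_l^2)^2}{\pi^2l^2}=\frac8{\pi^2}\sum_{l\equiv\eps,\ l>0}\frac{W(ly)}{l^2}.\]
Now (\ref{J2}) reads $J=32I/\pi$, and the theorem follows from (\ref{J}).
\end{proof}

\section{The integral is a modular $\Lf$-value}\label{s5}

We keep the notation $q=\e^{-\pi y}$, which corresponds to $z=\ii y/2$ in the definition of $f$.

\begin{thm}\label{value}
\[I=-\frac{16\pi}9\,\Lf'(f,-1)-\frac{\zeta(3)}{36\pi}.\]
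\end{thm}

The proof requires three identities between Eisenstein series. Let
\[D:=q\frac{\mathrm d}{\mathrm dq}=-\frac1\pi\frac{\mathrm d}{\mathrm dy},\qquad\lambda_j:=D\log\theta_j.\]
For $h=2,4,6$, let $G_h(q):=\frac12\zeta(1-h)+\sum_{a,j\ge1}j^{h-1}q^{aj}$, and set
\begin{align*}
E_h(q)&:=G_h(q)-2^hG_h(q^2)=E_h(0)+\sum_{a,j\ge1}(-1)^{j-1}j^{h-1}q^{aj},\\
H_h&:=\big(E_h(q)-E_h(q^2)\big)\lambda_2+E_h(q^2)\lambda_3.
\end{align*}

\begin{lem}\label{mod}
\[H_2=\tfrac12DE_2,\qquad H_4=\tfrac18DE_4,\qquad H_6=\tfrac1{12}DE_6+\tfrac5{12}f.\]
\end{lem}

\begin{proof}
Let $\mathcal M_h$ be the space of modular forms of weight $h$ on $\Gamma_0(4)$. We use the following standard facts (see \cite{Zag}):
\begin{itemize}
\item $d\,G_2(q^d)-G_2(q)\in\mathcal M_2$ for $d=2,4$;
\item $Dg+2hG_2g\in\mathcal M_{h+2}$ for $g\in\mathcal M_h$;
\item $DG_2+2G_2^2\in\mathcal M_4$.
\end{itemize}
From $\theta_2=2\eta(4z)^2/\eta(2z)$ and $\theta_3=\eta(2z)^5/(\eta(z)\eta(4z))^2$ we get
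\[\lambda_2=2E_2(q^2),\qquad\lambda_3=2E_2(q)-2E_2(q^2).\]
In particular $\lambda_2$, $\lambda_3$ and $E_2$ all lie in $-G_2+\mathcal M_2$.

For $h=4,6$, both $E_h(q)$ and $E_h(q^2)$ lie in $\mathcal M_h$. So $H_h\equiv-G_2E_h\equiv\frac1{2h}DE_h$ modulo $\mathcal M_{h+2}$. For $h=2$ we have
\[H_2=\lambda_2\lambda_3=E_2^2-\tfrac14(\lambda_2-\lambda_3)^2\equiv E_2^2\equiv\tfrac12DE_2\pmod{\mathcal M_4}.\]
Thus in each identity the two sides differ by a modular form of weight at most $8$ on $\Gamma_0(4)$. By the valence formula, it suffices to compare them modulo $q^5$. To this order,
\[\begin{array}{ll}
\lambda_2=\frac14+2q^2-2q^4,&\lambda_3=2q-4q^2+8q^3-8q^4,\\[3pt]
E_2=\frac18+q-q^2+4q^3-5q^4,&H_2=\frac12q-q^2+6q^3-10q^4,\\[3pt]
E_4=-\frac1{16}+q-7q^2+28q^3-71q^4,&H_4=\frac18q-\frac74q^2+\frac{21}2q^3-\frac{71}2q^4,\\[3pt]
E_6=\frac18+q-31q^2+244q^3-1055q^4,&H_6=\frac12q-\frac{17}2q^2+66q^3-325q^4,
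\end{array}\]
and $f=q-8q^2+12q^3+64q^4$. The three identities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{value}]
We start from the classical expansions
\[\theta_2^4\theta_3^4=16\sum_{a,b}a^3q^{ab},\qquad\theta_2^4\theta_4^4=16\sum_{a,b}(-1)^{a-1}a^3q^{ab}.\]
Throughout this proof, $a$ and $l$ run over the positive integers and $b$ runs over the positive odd integers. Jacobi's transformation gives
\begin{equation}\label{inv}
\theta_4(1/y)=\sqrt y\,\theta_2(y),\qquad\theta_3(1/y)=\sqrt y\,\theta_3(y).
\end{equation}
Hence $g_l(y)=16y^{-4}\sum_{a,b}(-1)^{l(a-1)}a^3\e^{-\pi ab/y}$, and
\[I=16\sum_{l,a,b}(-1)^{l(a-1)}\frac{a^3}{l^2}\int_0^\infty W(ly)\,\e^{-\pi ab/y}\frac{\dd y}{y^4}.\]
This converges absolutely. Indeed, the sum over $a,b$ decays exponentially as $y\to0$ and grows polynomially as $y\to\infty$, while $\sum_l W(ly)/l^2$ is bounded and decays exponentially as $y\to\infty$.

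Following Rogers and Zudilin \cite{RZ}, we change the variable separately in each term, replacing $y$ by $ay/l$:
\begin{equation}\label{swap}
I=16\sum_{l,a,b}(-1)^{l(a-1)}\,l\int_0^\infty W(ay)\,\e^{-\pi lb/y}\frac{\dd y}{y^4}.
\end{equation}
The product $\theta_4=\prod_l(1-q^l)/(1+q^l)$ gives $\lambda_4=-2\sum_{l,b}lq^{lb}$. Changing $q$ to $-q$ gives $\lambda_3=-2\sum_{l,b}(-1)^llq^{lb}$. Taking logarithmic derivatives in (\ref{inv}), we deduce that
\begin{equation}\label{lam}
\sum_{l,b}(-1)^{l(a-1)}\,l\,\e^{-\pi lb/y}=\frac{y^2}2\Big(\lambda_j(y)-\frac1{2\pi y}\Big),
\end{equation}
with $j=2$ for odd $a$ and $j=3$ for even $a$. Put $X:=\sum_{a\text{ odd}}W(ay)$ and $Y:=\sum_{a\text{ even}}W(ay)$. Then (\ref{swap}) becomes
\[I=8\int_0^\infty F(y)\frac{\dd y}{y^2},\qquad F:=X\lambda_2+Y\lambda_3-\frac{X+Y}{2\pi y}.\]
The function $F$ decays exponentially as $y\to\infty$. It also does so as $y\to0$, by (\ref{lam}) and because $X,Y=O(1/y)$. So its Mellin transform $\widetilde F(s):=\int_0^\infty F(y)y^{s-1}\dd y$ is entire, and $I=8\widetilde F(-1)$.

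The Taylor expansion of $W$ is
\[W(y)=\sum_{j\ge1}(-1)^{j-1}(c_2j+c_4j^3+c_6j^5)q^j,\qquad(c_2,c_4,c_6)=\big(\tfrac45,\tfrac83,\tfrac8{15}\big).\]
Since $\sum_hc_hE_h(0)=\frac1{10}-\frac16+\frac1{15}=0$, we have $X+Y=\sum_hc_hE_h(q)$ and $Y=\sum_hc_hE_h(q^2)$. Therefore $X\lambda_2+Y\lambda_3=\sum_hc_hH_h$, and Lemma \ref{mod} gives
\[F=\frac29f+\sum_h\Big(d_h\,DE_h-\frac{c_h}{2\pi y}\big(E_h-E_h(0)\big)\Big),\qquad(d_2,d_4,d_6)=\big(\tfrac25,\tfrac13,\tfrac2{45}\big).\]
For large $\operatorname{Re}s$, the Mellin transform of $E_h-E_h(0)$ is
\[Z_h(s):=\pi^{-s}\Gamma(s)\zeta(s)\,(1-2^{h-s})\zeta(s-h+1).\]
Integrating term by term, we find
\[\widetilde F(s)=\frac29\pi^{-s}\Gamma(s)\Lf(f,s)+\frac1\pi\sum_h\Big(d_h(s-1)-\frac{c_h}2\Big)Z_h(s-1).\]
By analytic continuation this holds for all $s$.

At $s=-1$ the first term is $-\frac{2\pi}9\Lf'(f,-1)$. Since $\zeta'(-2)=-\zeta(3)/(4\pi^2)$, we have
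\[Z_h(-2)=-\frac{\zeta(3)}8\,(1-2^{h+2})\zeta(-h-1).\]
For $h=2,4,6$, the factor $(1-2^{h+2})\zeta(-h-1)$ equals $-\frac18,\frac14,-\frac{17}{16}$, and $2d_h+c_h/2$ equals $\frac65,2,\frac{16}{45}$. Hence
\[I=-\frac{16\pi}9\Lf'(f,-1)+\frac{\zeta(3)}\pi\Big(-\frac3{20}+\frac12-\frac{17}{45}\Big),\]
and the last bracket is $-\frac1{36}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{single} and \ref{value},
\[m(\Det_4)=\Big(6-\frac23\Big)\frac{\zeta(3)}{\pi^2}-\frac{128}3\Lf'(f,-1),\]
which is the first formula. Since $f(-1/(2z))=16z^8f(z)$, the function $(\sqrt2\,\pi)^{-s}\Gamma(s)\Lf(f,s)$ is invariant under $s\mapsto8-s$. This gives $-\Lf'(f,-1)=1260\,\Lf(f,9)/\pi^{10}$, and the second formula follows.
\end{proof}

\end{document}
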